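\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\FF{\mathbf F}
\def\UU{\mathbf U}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\rhobar{\overline{\rho}}
\def\Pibar{\overline{\Pi}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{ax}[thm]{Axiom}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Lattices without patching]{Lattices in the cohomology of $U(3)$ without patching}
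\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a definite unitary group in three variables and a Galois representation that is residually irreducible above $p$, Le computed the lattices that completed cohomology cuts out in upper alcove algebraic representations and in principal series types. We give a short proof of his theorem which takes place inside a single Hecke eigenspace. It uses neither deformation rings nor multiplicity one, and it removes the Taylor--Wiles hypotheses and the conditions on ramification away from $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}

This paper gives a simpler proof of the $p$-adic local-global compatibility theorem of \cite{Le}. A Hecke eigenspace in completed cohomology induces a lattice in each locally algebraic type that it contains, and this lattice is expected to depend only on the Galois representation at $p$. For tame types of $\GL_2$ over unramified fields, a formula was conjectured in \cite{Br} and proved in \cite{EGS}; see \cite{Chan} for higher Hodge--Tate weights. Le obtained the first results for $\GL_3(\QQ_p)$. Locality for generic tame types of $\GL_3$ over unramified fields was proved later in \cite{LLHLM1,LLHLM2}, using explicit deformation rings. The proofs for $\GL_3$ all rest on Taylor--Wiles patching.

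Let $F$ be a CM field in which $p$ splits completely, and suppose that $F$ is unramified over its totally real subfield $F^+$ at the finite places. Let $\UU/F^+$ be a unitary group in three variables for $F/F^+$, compact at infinity and quasisplit at the finite places. Let $\cO$ be the ring of integers of a finite extension $E/\QQ_p$, and let $\widehat H^0$ be the completed cohomology of $\UU$ over $\cO$, of any tame level (see \S\ref{aut}). Let $r:G_F\to\GL_3(\cO)$ be a Galois representation with Hecke eigensystem $\lambda$, and put $\pi=\widehat H^0[\lambda]$.

Call a triple of integers $(a,b,c)$ \emph{generic} if
\[ a-b\ge5,\qquad b-c\ge5,\qquad p-1-(a-c)\ge5. \]
For each place $v|p$ of $F^+$, choose a place $\tilde v|v$ of $F$ and put $\rho_v=r|_{G_{F_{\tilde v}}}$. We assume that for some generic triple $(a,b,c)$, depending on $v$, one of the following holds. In each case we define a representation $X_v$ of $\GL_3(\ZZ_p)$ over $\QQ_p$.
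\begin{itemize}
\item[(alg)] $\rho_v$ is crystalline with Hodge--Tate weights $(c+p+1,b+1,a-p+1)$. Then $X_v$ is the algebraic representation $V$ of highest weight $(c+p-1,b,a-p+1)$.
\item[(ps)] $\rho_v$ is potentially crystalline with Hodge--Tate weights $(0,1,2)$ and type $\eta^{-a}\oplus\eta^{-b}\oplus\eta^{-c}$, where $\eta$ is the Teichm\"uller character. Then $X_v$ is the principal series type $\tau$ induced from $\eta^a\otimes\eta^b\otimes\eta^c$.
\end{itemize}
If $r$ is modular, classical local-global compatibility provides an equivariant embedding $f:(\bigotimes_{v|p}X_v)\otimes E\to\pi[1/p]$.

\begin{thm}\label{mainthm}
Suppose that $\rhobar_v$ is absolutely irreducible for all $v|p$. Then for every such $f$, the lattice $f^{-1}(\pi)$ is homothetic to $\bigotimes_{v|p}L_v$, where $L_v$ is given by an explicit formula in the crystalline Frobenius eigenvalues of $\rho_v$. The restriction of $\rhobar_v$ to inertia determines which formula applies \textup(see Theorem \ref{precise}\textup).
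\end{thm}

This contains \cite[Theorem 1.1.1]{Le} and its precise forms \cite[Theorems 6.1.3 and 6.2.6]{Le}. A power of $p$ and some subscripts in the formulas printed there need correcting, as we explain in \S\ref{compare}. Le also assumes the Taylor--Wiles conditions, the regularity of deformation rings away from $p$, and $a-b,b-c>6$. We need none of these, and the cases (alg) and (ps) may be mixed.

\subsection{Methods and an overview of the paper}

The lattice $\pi$ defines a valuation on $\pi[1/p]$, and $f^{-1}(\pi)$ is determined by the valuations of finitely many vectors. Two facts suffice to compute them. First, $\GL_3(\QQ_p)$ preserves the valuation. Second, two nested lattices in a type have the same valuation if no modular Serre weight occurs in their quotient (Lemma \ref{key}). The second fact replaces the patched modules of \cite[\S\S4--5]{Le}, together with their Cohen--Macaulay property and their cyclicity. We do not reprove the cyclicity theorems, which are separate results of \cite{Le}.

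In \S\ref{sec:lattice} we describe the lattices with irreducible cosocle. For principal series types we use a calculation in $\GL_2$ and a duality, so that submodule structures and extension groups are not needed. In \S\ref{sec:hecke} we compute valuations, using the Hecke operators of the single element $\diag(1,1,p^{-1})$. In \S\ref{sec:global} we state the two arithmetic inputs, classical local-global compatibility and the weight elimination theorem of \cite{EGH}. Both are also inputs to \cite{Le}. Unlike that paper, we never need to know that a prescribed weight is modular. The theorem is proved in \S\ref{sec:main}.

\subsection{Acknowledgments}

Several ideas below come from earlier work. The factorization of a Hecke operator through a parabolic induction is the weight cycling of Buzzard and of \cite[\S2.3]{EGH}. Its application to the two lattices in $V$ is due to Le \cite[Lemma 5.1.5]{Le}, as is the choice of the inclusions in Corollary \ref{incl} \cite[Propositions 6.2.1--6.2.3]{Le}. The use of the Iwahori normalizer to relate lattices to Frobenius eigenvalues goes back to \cite{Br}; see also \cite{BD,HLM}. The coordinates of \S\ref{coord}, and their symmetry under duality, are a form of the exponent matrices of \cite{Pl} and the gauges of \cite[\S4]{EGS}.

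\subsection{Notation}\label{notation}

Let $\varpi$ be a uniformizer of $\cO$, and let $\val(p)=1$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$, the functors $\Dcris$ and $\mathrm{WD}$ are covariant, and uniformizers correspond to geometric Frobenius elements. Put $G=\GL_3(\QQ_p)$ and $K=\GL_3(\ZZ_p)$. Let $I\subset K$ be the upper triangular Iwahori subgroup and $I_1$ its pro-$p$ radical. We fix
\[ g=\diag(1,1,p^{-1}). \]

A \emph{weight} is an irreducible $\FF_p$-representation $F(x,y,z)$ of $\GL_3(\FF_p)$, where $(x,y,z)$ is a $p$-restricted highest weight. Weights are absolutely irreducible. Fix a generic triple $(a,b,c)$. For an ordering $w$ of the letters $a,b,c$, let $\sigma_w$ be the weight whose highest weight is congruent to $w$ modulo $p-1$. For example, $\sigma_{cba}=F(c+p-1,b,a-p+1)$. Let $\Sigma$ consist of the six $\sigma_w$ and
\[ \sigma_1=F(b-1,c,a-p+2),\quad \sigma_2=F(a-1,b,c+1),\quad \sigma_3=F(c+p-2,a,b+1). \]
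We single out the subset
\[ \cW=\{\sigma_{bac},\ \sigma_{bca},\ \sigma_{cba},\ \sigma_2\}. \]
The \emph{rotation} $(a,b,c)\mapsto(b,c,a-p+1)$ preserves genericity. It permutes $\Sigma$ in the cycles $(\sigma_{abc},\sigma_{bca},\sigma_{cab})$, $(\sigma_{cba},\sigma_{acb},\sigma_{bac})$ and $(\sigma_2,\sigma_1,\sigma_3)$.

Let $xyz$ be an ordering, and let $F(x,y)$ be the weight of $\GL_2(\FF_p)$ with highest weight congruent to $(x,y)$. The parabolic induction of $F(x,y)\otimes F(z)$ to $\GL_3(\FF_p)$ is multiplicity free, with set of constituents
\begin{equation}\label{J}
J(xy)=\{\sigma_w: x\text{ precedes }y\text{ in }w\}\cup
\begin{cases}\emptyset& xy=ab,\,bc,\,ca,\\ \{\sigma_1,\sigma_2,\sigma_3\}& xy=ba,\,cb,\,ac.\end{cases}
\end{equation}
This is \cite[Lemma 6.1.1]{EGH} when $z=a$, and the other cases follow by rotation. The Brauer character of the induction does not depend on the choice of parabolic subgroup.

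\section{Lattices in locally algebraic representations}\label{sec:lattice}

\subsection{Coordinates}\label{coord}

Let $X$ be an absolutely irreducible continuous representation of $K$ of finite dimension over $\QQ_p$, with multiplicity free reduction. Lattices are always $K$-stable. Fix a lattice $X^\circ$, and let $\Lambda$ be the image of $\ZZ_p[K]$ in $\End(X^\circ)$.

The finite $\ZZ_p$-algebra $\Lambda$ surjects onto $\prod_\sigma\End(\sigma)$, where $\sigma$ runs over the constituents of $X^\circ/p$. By lifting idempotents we find, for each $\sigma$, an idempotent $e_\sigma\in\Lambda$ which has rank one on $\sigma$ and kills the other constituents. Then $e_\sigma X^\circ=\ZZ_p\xi_\sigma$ has rank one. Put $X^\sigma=\Lambda\xi_\sigma$, and define the \emph{coordinates} of a lattice $M$ by
\[ e_\sigma M=p^{\ell_\sigma(M)}\ZZ_p\xi_\sigma. \]
Thus $p^nX^\sigma\subset M$ if and only if $n\ge\ell_\sigma(M)$.

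\begin{lem}\label{coordlem}
\begin{enumerate}
\item If $N\subset M$ are lattices, then $\sigma$ occurs in $M/N$ with multiplicity $\ell_\sigma(N)-\ell_\sigma(M)$.
\item $X^\sigma$ is the unique lattice with cosocle $\sigma$ that lies in $X^\circ$ and not in $pX^\circ$.
\item If $L\subset X\otimes E$ is an $\cO$-lattice and $e_\sigma L=\cO c_\sigma\xi_\sigma$, then $L=\sum_\sigma c_\sigma\cO X^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because multiplication by $e_\sigma$ is exact. Evaluation at $\xi_\sigma$ embeds $\Hom_K(X^\sigma,\sigma')$ in $e_\sigma\sigma'$, so $X^\sigma$ has cosocle $\sigma$. If $M$ has cosocle $\sigma$, then $\Lambda e_\sigma M=p^{\ell_\sigma(M)}X^\sigma$ surjects onto this cosocle and hence equals $M$. This gives (2). In (3), the quotient of $L$ by the sum is killed by every $e_\sigma$, so it has no constituents.
\end{proof}

The lemma applies equally to outer tensor products of such representations, with the tensor products of the $e_\sigma$, $\xi_\sigma$ and $X^\sigma$.

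\subsection{Lattices in algebraic vectors}\label{algvect}

Let $\nu=(c+p-1,b,a-p+1)$ be the highest weight of $V$. Let $W^0\subset W\subset V$ be the Weyl module and the dual Weyl module over $\ZZ_p$, scaled to have the same $\nu$-weight space. A bar denotes reduction modulo $p$.

\begin{prop}\label{weyl}
The quotient $W/W^0$ is the simple algebraic representation of highest weight $(a-1,b,c+1)$. As representations of $K$, both $\overline W$ and $\overline W{}^0$ are nonsplit of length two. The first has socle $\sigma_{cba}$ and cosocle $\sigma_2$, and the second has socle $\sigma_2$ and cosocle $\sigma_{cba}$.
\end{prop}

\begin{proof}
The pairings of $\nu+(1,0,-1)$ with the positive coroots are $p-(b-c)$, $p-(a-b)$ and $2p-(a-c)$. Only the last exceeds $p$, and it is less than $2p$. Jantzen's sum formula \cite[II.8.19]{Jan}, which computes the character of $W/W^0$, therefore has one term. This term is the Weyl character of $\nu-(p-a+c)(1,0,-1)=(a-1,b,c+1)$. That weight lies in the lowest alcove, so its Weyl character is the character of a simple module. This proves the first claim.

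The map $\overline W{}^0\to\overline W$ has simple image of highest weight $\nu$, and its kernel and cokernel are isomorphic to $W/W^0$. For the algebraic group $\SL_3$, the module $\overline W$ has simple socle and $\overline W{}^0$ has simple cosocle. A nonsplit extension between simple modules of $p$-restricted highest weights stays nonsplit on $\SL_3(\FF_p)$, by \cite[Theorem 7.4]{CPSK}.
\end{proof}

With $X^\circ=W$, the two lattices $X^\sigma$ are therefore $W$ and $W^0$.

Write $W=\bigoplus_{d\ge0}W_d$, where $W_d$ is the sum of the weight spaces with third coordinate $a-p+1+d$. Put $D=W_0$, and let $\mathrm{pr}:W\to D$ be the projection. The operator $\delta=p^{p-1-a}g^{-1}$ of $V$ acts on $W_d$ by $p^d$.

\begin{corr}\label{delta}
We have $D\subset W^0$, and $\delta\xi\equiv\mathrm{pr}(\xi)\pmod{pW^0}$ for all $\xi\in W$.
\end{corr}

\begin{proof}
The weights of $W/W^0$ have third coordinate at least $c+1$, and $c+1\ge(a-p+1)+2$. Hence $W_d\subset W^0$ for $d\le1$. For $d\ge2$ we have $p^dW_d\subset p^2W\subset pW^0$.
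\end{proof}

\subsection{Lattices in principal series types}\label{latps}

For an ordering $w=xyz$, let $\chi^w$ be the character $\eta^x\otimes\eta^y\otimes\eta^z$ of $I$. A \emph{$w$-vector} is a vector on which $I$ acts by $\chi^w$. The representation $\tau=(\Ind_I^K\chi^w)[1/p]$ is absolutely irreducible and independent of $w$. Its reduction has constituents $J(ab)\sqcup J(ba)=\Sigma$.

A nonzero $w$-vector of $\tau$ generates a lattice isomorphic to $\Ind_I^K\chi^w$. This lattice has cosocle $\sigma_w$ by Frobenius reciprocity, because the $I_1$-invariants of a weight form its highest weight line \cite[Lemma 2.1.3]{EGH}. We take $X^\circ$ to be the lattice generated by an $acb$-vector $u_{acb}$, and we write $\tau^w$ and $\tau^i$ for $X^{\sigma_w}$ and $X^{\sigma_i}$.

For $i=1,2$, let $s_i$ be the permutation matrix of $(i\ \,i{+}1)$. Writing $E_{kl}$ for the matrix units, put
\[ S_i=\sum_{j=0}^{p-1}(1+jE_{i,i+1})s_i\in\ZZ[K]. \]
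This operator takes $w$-vectors to $w'$-vectors, where $w'$ is $w$ with its $i$th and $(i+1)$st letters exchanged.

\begin{lem}\label{step}
Let $u\in\tau$ be a nonzero $w$-vector, and let $x,y$ be the $i$th and $(i+1)$st letters of $w$. Then $S_i^2u=pu$, and the constituents of $\Lambda u/\Lambda S_iu$ are the elements of $J(xy)$, each occurring once.
\end{lem}

\begin{proof}
By transitivity of induction and \eqref{J}, it suffices to treat the analogous generator $u$ of the principal series lattice $M=\Ind(\eta^x\otimes\eta^y)$ of $\GL_2(\FF_p)$, and to show that the quotient is $F(x,y)$. In the double sum for $S^2u$, the terms with inner index $j=0$ give $pu$. For $j\ne0$ we have
\[ \begin{pmatrix}1&0\\ j&1\end{pmatrix}=\begin{pmatrix}1&j^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}j&1\\0&-j^{-1}\end{pmatrix}, \]
so the other terms give $\pm\sum_{j\ne0}\eta^{x-y}(j)\,Su=0$. The lattice $M'$ generated by $Su$ thus satisfies $pM\subset M'\subset M$. Both inclusions are strict, since $M$ and $M'$ have the distinct cosocles $F(x,y)$ and $F(y,x)$. As $M/pM$ has length two, $M/M'=F(x,y)$.
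\end{proof}

Define five more vectors by
\begin{equation}\label{vectors}
u_{acb}\overset{S_2}{\longmapsto}u_{abc}\overset{S_1}{\longmapsto}u_{bac}\overset{S_2}{\longmapsto}u_{bca},\qquad
u_{acb}\overset{S_1}{\longmapsto}u_{cab}\overset{S_2}{\longmapsto}u_{cba}.
\end{equation}

\begin{prop}\label{table}
We have $\tau^w=\Lambda u_w$. For $i,j\in\{1,2,3\}$ we have the following coordinates.
\[
\begin{array}{c|cccc}
 &\sigma_{bac}&\sigma_{bca}&\sigma_{cba}&\sigma_j\\ \hline
\tau^{acb}&0&0&0&0\\
\tau^{abc},\ \tau^{bac}&0&0&1&1\\
\tau^{cab},\ \tau^{cba}&1&0&0&1\\
\tau^{bca}&1&0&1&2\\
\tau^i&0&0&0&0\text{ if }i=j,\ \ 1\text{ if }i\ne j
\end{array}
\]
\end{prop}

\begin{proof}
By Lemmas \ref{coordlem}(1) and \ref{step}, the five arrows of \eqref{vectors} add to the coordinates the indicator functions of $J(cb)$, $J(ab)$, $J(ac)$, $J(ac)$ and $J(ab)$, in that order. On the displayed columns, $J(cb)$ gives $(0,0,1,1)$, $J(ac)$ gives $(1,0,0,1)$, and $J(ab)$ gives zero. This yields the first four rows for the lattices $\Lambda u_w$. Each row contains a zero, so $\Lambda u_w=\tau^w$ by Lemma \ref{coordlem}(2).

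We obtain the last row by duality. For a lattice $M$, let $M^\dagger=\Hom(M,\ZZ_p)$, with $k\in K$ acting by precomposition with its transpose. The analogous duality over $\FF_p$ fixes every weight, because a matrix is conjugate to its transpose. The dual of $\Ind_I^K\chi^{acb}$ is induced from the same character of the opposite Iwahori subgroup, so it is isomorphic to $\tau^{bca}$. Fix such an isomorphism. Then $M\mapsto M^\dagger$ is an inclusion-reversing bijection on the lattices of $\tau$, and $N^\dagger/M^\dagger$ has the same constituents as $M/N$. By Lemma \ref{coordlem}(1),
\[ \ell_\sigma(M^\dagger)=\kappa_\sigma-\ell_\sigma(M),\qquad\text{where }\kappa_\sigma=\ell_\sigma(\tau^{bca}). \]
Put $m(\sigma,\sigma')=\ell_{\sigma'}(X^\sigma)$. Since $p^{\ell_\sigma(M)}X^\sigma\subset M$, this number is the maximum of $\ell_{\sigma'}(M)-\ell_\sigma(M)$ over all lattices $M$. Replacing $M$ by $M^\dagger$ gives
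\[ m(\sigma,\sigma')=m(\sigma',\sigma)+\kappa_{\sigma'}-\kappa_\sigma. \]
The first three entries of the last row are therefore $1+1-2$, $2+0-2$ and $1+1-2$. In particular $\tau^{bac}\subset\tau^i$, so that $0\le m(\sigma_i,\sigma_j)\le1$. The same identity gives $m(\sigma_i,\sigma_j)=m(\sigma_j,\sigma_i)$. If this number is zero, then $\tau^i$ and $\tau^j$ contain each other, and $i=j$.
\end{proof}

\begin{corr}\label{incl}
No weight of $\cW$ occurs in the cokernel of any of the inclusions
\[ \tau^{bac}\subset\tau^{abc},\qquad \tau^{cba}\subset\tau^{cab},\qquad \tau^2\subset\tau^{acb},\qquad \tau^{bac}+\tau^{cba}\subset\tau^i\quad(i=1,3). \]
\end{corr}

\begin{proof}
The coordinates of a sum are the minima of those of its summands. In each case the table shows that the two lattices have the same coordinates on $\cW$.
\end{proof}

\section{Hecke operators}\label{sec:hecke}

\subsection{Valuations}

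Let $\Pi$ be an $\cO[G]$-module which is torsion free and $\varpi$-adically separated, and put $\Pibar=\Pi/\varpi$. For a nonzero vector or finitely generated $\ZZ_p$-submodule $Y$ of $\Pi[1/p]$, let $\val(Y)$ be the largest value of $\val(t)$ for $t\in E^\times$ such that $Y$ lies in $t\Pi$. This valuation is $G$-invariant. Call a weight \emph{modular} for $\Pi$ if it embeds in $\Pibar$.

\begin{lem}\label{key}
Let $N\subset M$ be $\ZZ_p[K]$-modules such that $M/N$ is finite and has no modular constituent.
\begin{enumerate}
\item A nonzero $K$-map $M\to\Pibar$ is nonzero on $N$.
\item If $N$ and $M$ are lattices in $X$ and $f:X\to\Pi[1/p]$ is a nonzero $K$-map, then $\val f(N)=\val f(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
If the map in (1) killed $N$, a simple submodule of its image would be a modular constituent of $M/N$. For (2), scale $f$ so that $\val f(M)=0$, and apply (1) to its reduction.
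\end{proof}

\begin{ax}
The module $\Pi$ satisfies {\bf (WE)} if every modular weight in $\Sigma$ lies in $\cW$.
\end{ax}

\subsection{Hecke operators on algebraic vectors}

On $\Hom_K(V,\Pi[1/p])$ we have the spherical Hecke operator
\[ (Tf)(\xi)=\sum_{h\in KgK/K}hf(h^{-1}\xi). \]

\begin{prop}\label{localalg}
Suppose that $\Pi$ satisfies {\bf (WE)}. Let $f:V\to\Pi[1/p]$ be a nonzero $K$-map with $Tf=\theta f$, where $\theta\in E$, and put $t=p^{p-1-a}\theta$. Then $t\ne0$ and
\[ \val f(W^0)=\val(t)+\val f(W). \]
\end{prop}

\begin{proof}
Scale $f$ so that $\val f(W^0)=0$, and let $\bar f:\overline W{}^0\to\Pibar$ be its reduction. Let $Q$ and $Q^-$ be the subgroups of $K$ that are upper and lower block triangular of type $(2,1)$ modulo $p$. Then $Q^-=K\cap gKg^{-1}=gQg^{-1}$, and so
\begin{equation}\label{heckeeq}
tf(\xi)=\sum_{k\in K/Q^-}kgf(\delta k^{-1}\xi).
\end{equation}

The group $\GL_2\times\GL_1$ acts on $\overline D$ as $F(c+p-1,b)\otimes F(a)$. Let $Q$ and $Q^-$ act on $\overline D$ through their diagonal blocks. Then the inclusion $\overline D\subset\overline W{}^0$ is $Q$-equivariant, and $\mathrm{pr}:\overline W\to\overline D$ is $Q^-$-equivariant. Conjugation by $g$ does not change the diagonal blocks, so $g\bar f:\overline D\to\Pibar$ is $Q^-$-equivariant. Put $Y=\FF_p[K]\otimes_{\FF_p[Q^-]}\overline D$. We obtain $K$-maps
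\[ \overline W\overset{\Psi}{\longrightarrow}Y\overset{\Phi}{\longrightarrow}\Pibar,\qquad
\Psi(\xi)=\sum_{k\in K/Q^-}k\otimes\mathrm{pr}(k^{-1}\xi),\qquad \Phi(k\otimes\xi)=kg\bar f(\xi). \]
By Corollary \ref{delta} and \eqref{heckeeq}, $tf$ maps $W$ into $\Pi$ and reduces to $\Phi\circ\Psi$. We must show that $\Phi\circ\Psi\ne0$.

The highest weight vector lies in $D$. By Proposition \ref{weyl} it generates $\overline W{}^0$ under $K$, so $\bar f$ does not kill it, and $\Phi\ne0$. In $\overline W$ it lies in the irreducible socle and is not killed by $\Psi$, so $\Psi$ is injective. By \eqref{J}, the cokernel of $\Psi$ has constituents
\[ J(cb)\setminus\{\sigma_{cba},\sigma_2\}=\{\sigma_{acb},\sigma_{cab},\sigma_1,\sigma_3\}. \]
None of them lies in $\cW$, and Lemma \ref{key}(1) finishes the proof.
\end{proof}

\subsection{Hecke operators on principal series types}

On $I_1$-invariant vectors, the double coset of $g$ acts by
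\[ U=\sum_{j,j'=0}^{p-1}(1+jE_{13}+j'E_{23})g. \]

\begin{prop}\label{localps}
Suppose that $\Pi$ satisfies {\bf (WE)}. Suppose that there are $\alpha_a,\alpha_b,\alpha_c\in E^\times$ such that $U$ acts by $\alpha_z$ on the $xyz$-vectors of $\Pi[1/p]$, for every ordering $xyz$. Put $A=\val(\alpha_a)$ and $B=2-\val(\alpha_b)$. Then for every nonzero $K$-map $f:\tau\to\Pi[1/p]$, the number $n(M)=\val f(M)-\val f(\tau^{acb})$ is given by
\[
\begin{array}{c|ccccc}
M&\tau^{acb},\ \tau^2&\tau^{cab},\ \tau^{cba}&\tau^{abc},\ \tau^{bac}&\tau^{bca}&\tau^1,\ \tau^3\\ \hline
n(M)&0&A&B&A+B&\min(A,B).
\end{array}
\]
\end{prop}

\begin{proof}
The element
\[ h=s_1s_2g=\begin{pmatrix}0&0&p^{-1}\\1&0&0\\0&1&0\end{pmatrix} \]
normalizes $I$ and carries $xyz$-vectors bijectively to $zxy$-vectors. Since $s_2E_{12}s_2=E_{13}$, we have $U=S_2S_1h$. Thus a nonzero $zxy$-vector $u\in\Pi[1/p]$ satisfies $S_2S_1u=\alpha_zh^{-1}u$, and hence
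\[ \val(S_2S_1u)=\val(\alpha_z)+\val(u). \]
By \eqref{vectors} and Lemma \ref{step}, the operator $S_2S_1$ sends $u_{acb}$ to $u_{cba}$, $u_{bac}$ to $p^2u_{acb}$, and $u_{abc}$ to $u_{bca}$. As $u_w$ generates $\tau^w$, we get
\[ n(\tau^{cba})=A,\qquad n(\tau^{bac})=B,\qquad n(\tau^{bca})=A+n(\tau^{abc}). \]
The remaining values follow by applying Lemma \ref{key}(2) to the inclusions of Corollary \ref{incl}.
\end{proof}

\section{Galois representations and automorphic forms}\label{sec:global}

We return to the setting of Theorem \ref{mainthm} and verify the hypotheses of \S\ref{sec:hecke}.

\subsection{Hecke eigenvalues}\label{aut}

Let $U^p\subset\UU(\mathbf A_{F^+}^{\infty,p})$ be a compact open subgroup, acting through a finite discrete quotient on a finite free $\cO$-module $M_0$. Then $\widehat H^0$ is the module of continuous functions $\phi:\UU(F^+)\backslash\UU(\mathbf A^\infty_{F^+})\to M_0$ with $\phi(hk)=k^{-1}\phi(h)$ for $k\in U^p$. The eigensystem $\lambda$ is defined by equating the Hecke polynomials at almost all split places with the characteristic polynomials of Frobenius on $r$. The eigenspace $\pi$ is torsion free and separated, and $\pi/\varpi$ embeds in $\widehat H^0/\varpi$.

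The two places above $v$ give two identifications of $\UU(F_v^+)$ with $G$, which differ by inverse transpose. We use the one for which $X_v$ corresponds to $\rho_v$ as in (alg) and (ps). With the Hecke polynomials of \cite{CHT}, it is the one attached to $\tilde v^c$.

Let $V_v$ be $V$ in case (alg) and trivial in case (ps). Classical local-global compatibility (see \cite[\S7.2]{EGH} and \cite{Car}) then says the following. Over $\overline\QQ_p$, the smooth representation $\varinjlim_{K'}\Hom_{K'}(\bigotimes_vV_v,\pi[1/p])$, where $K'$ runs over the open subgroups of $\prod_vK$, is a direct sum of irreducible representations $\bigotimes_v\pi_v$ with
\begin{equation}\label{lgc}
\mathrm{rec}(\pi_v^\vee\otimes|\det|^{-1})\cong\mathrm{WD}(\rho_v)^{\text{\rm F-ss}}.
\end{equation}

In case (alg), let $\varphi$ be the Frobenius of $\Dcris(\rho_v)$. In case (ps), $\rho_v$ becomes crystalline over $\QQ_p(\zeta_p)$. For $x\in\{a,b,c\}$ we then let $\alpha_x$ be the eigenvalue of the crystalline Frobenius on the line where inertia acts by $\eta^{-x}$. The Hodge--Tate weights give $\val(\alpha_a\alpha_b\alpha_c)=3$.

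\begin{prop}\label{eigen}
In case \textup{(alg)}, the double coset $KgK$ acts on $\pi_v^K$ by $\tr\varphi$. In case \textup{(ps)}, $U$ acts on the $xyz$-vectors of $\pi_v$ by $\alpha_z$.
\end{prop}

\begin{proof}
By \eqref{lgc}, $\pi_v$ is a subquotient of the normalized induction of three characters $\mu$, one for each Frobenius eigenvalue $\alpha$, with $\mu(p)=p/\alpha$. In case (alg), the Satake isomorphism gives the eigenvalue $p\sum\mu(p)^{-1}=\tr\varphi$.

In case (ps), the character $\mu_x$ belonging to $\alpha_x$ restricts to $\eta^x$ on $\ZZ_p^\times$. The $xyz$-vectors map isomorphically to the $\chi^{xyz}$-part of the Jacquet module (see the proof of \cite[Proposition 2.4.1]{EGH}). There $U$ acts as $p^2g$, and the torus acts by $\mu_x|\cdot|\otimes\mu_y\otimes\mu_z|\cdot|^{-1}$. The eigenvalue is $p\mu_z(p)^{-1}=\alpha_z$.
\end{proof}

\subsection{Weight elimination}\label{elim}

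Fix $v$, and regard $\pi$ as a representation of $G$ through the factor at $v$. Let $I_p$ be the inertia group and $\omega_3$ a fundamental character of niveau three. Put
\[ [x,y,z]=\psi\oplus\psi^p\oplus\psi^{p^2},\qquad\psi=\omega_3^{-(x+1)-p(y+1)-p^2(z+1)}, \]
so that $[x,y,z]=[y,z,x]=[x+p,y-1,z]$.

\begin{thm}[Emerton--Gee--Herzig]\label{egh}
Suppose that $\rhobar_v$ is absolutely irreducible and that $F(x,y,z)$ is modular for $\pi$.
\begin{enumerate}
\item If $x-z<p-3$, then $\rhobar_v|_{I_p}$ is $[x+1,y,z-1]$ or $[x+1,z-1,y]$.
\item If $x-y<p-5$, $y-z<p-5$ and $x-z>p+1$, then the conclusion of \textup{(1)} holds for $(x,y,z)$ or for $(z+p-2,y,x-p+2)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 5.2.5]{EGH}, with Herzig's set $W^?$ written out as in \cite[\S5.2]{EGH}. Its axioms are verified for unitary groups in \cite[\S7]{EGH}. That setting covers ours, because shrinking $U^p$ makes its action on $M_0$ trivial. The Galois representation in \cite{EGH} is dual to ours, which accounts for the sign in $\psi$.

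\begin{prop}\label{we}
Suppose that $\rhobar_v$ is absolutely irreducible.
\begin{enumerate}
\item If $\rhobar_v|_{I_p}=[a,b,c]$, then $\pi$ satisfies {\bf (WE)}.
\item If $\sigma_2$ is modular, then $\rhobar_v|_{I_p}$ is $[a,b,c]$ or $[a,c,b]$.
\item If some weight in $\Sigma$ is modular, then the conclusion of \textup{(2)} holds after rotating $(a,b,c)$ at most twice.
\end{enumerate}
\end{prop}

\begin{proof}
Rotating $i$ times, for $i\in\ZZ/3$, turns $[a,b,c]$ and $[a,c,b]$ into $C_i$ and $C'_i$, where
\begin{align*}
C_0&=[a,b,c],& C_1&=[a+1,b-1,c],& C_2&=[a+1,b,c-1],\\
C'_0&=[a,c,b],& C'_1&=[a+1,c-1,b],& C'_2&=[a,c-1,b+1].
\end{align*}
By genericity, Theorem \ref{egh} applies to $\sigma_2$, $\sigma_{abc}$ and $\sigma_{cba}$. It allows the following possibilities for $\rhobar_v|_{I_p}$:
\[ \sigma_2:\ C_0,\,C'_0;\qquad\sigma_{abc}:\ C_2,\,C'_1;\qquad\sigma_{cba}:\ C_0,\,C_1,\,C'_0,\,C'_2. \]
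The lists for the other six weights follow by rotation, which adds one to each subscript. This proves (2) and (3).

All entries of the six triples lie between $c-1$ and $a+1$, an interval of length less than $p-1$. Two such triples define the same representation only if they are cyclic permutations of each other. Hence $C_0$ differs from the other five. It appears exactly in the lists of $\sigma_2$, $\sigma_{bca}$, $\sigma_{cba}$ and $\sigma_{bac}$, which proves (1).
\end{proof}

\section{Lattices in completed cohomology}\label{sec:main}

\subsection{Proof of the main result}

We first normalize the choices at each $v$. Replacing $\tilde v$ by $\tilde v^c$ replaces $\rho_v$ by $\rho_v^\vee\epsilon^{-2}$ and $(a,b,c)$ by $(-c,-b,-a)$. This preserves genericity and each of the conditions (alg) and (ps). It exchanges the cases $\rhobar_v|_{I_p}=[a,b,c]$ and $\rhobar_v|_{I_p}=[a,c,b]$.

In case (ps) we may also rotate $(a,b,c)$, since this does not change $\tau$. In that case some weight of $\Sigma$ is modular, because a lattice in $\tau$ maps nontrivially to $\pi/\varpi$. By Proposition \ref{we}(3), we may therefore assume that each $v$ falls under one of the three cases below. So the following theorem implies Theorem \ref{mainthm}. In its formulas, lattices are tensored with $\cO$.

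\begin{thm}\label{precise}
The lattice $f^{-1}(\pi)$ is homothetic to $\bigotimes_{v|p}L_v$, where $L_v$ is as follows.
\begin{enumerate}
\item In case \textup{(alg)}, if $\rhobar_v|_{I_p}=[a,b,c]$, then
\[ L_v=W^0+p^{p-1-a}\tr(\varphi)\,W. \]
\item In case \textup{(alg)}, if $\rhobar_v|_{I_p}$ is neither $[a,b,c]$ nor $[a,c,b]$, then $L_v=W$.
\item In case \textup{(ps)}, if $\rhobar_v|_{I_p}=[a,b,c]$, then
\[ L_v=\tau^{acb}+\beta^{-1}\tau^{abc}+\alpha^{-1}\tau^{cab}+(\alpha\beta)^{-1}\tau^{bca}+\gamma^{-1}\tau^1+\gamma^{-1}\tau^3. \]
Here $\alpha=\alpha_a$, $\beta=\alpha_a\alpha_c/p$, and $\gamma$ is whichever of $\alpha$ and $\beta$ has smaller valuation.
\end{enumerate}
\end{thm}

\begin{proof}
For a tuple $\sigma=(\sigma_v)_v$ of constituents of the reductions of the $X_v$, put $H(\sigma)=\val f(\bigotimes_vX_v^{\sigma_v})$. By Lemma \ref{coordlem}(3),
\begin{equation}\label{sum}
f^{-1}(\pi)=\sum_\sigma c_\sigma\,\cO\bigotimes_vX_v^{\sigma_v},\qquad\val(c_\sigma)=-H(\sigma).
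\end{equation}
Fix $v$ and the weights $\sigma_{v'}$ for $v'\ne v$, and put
\[ \Pi=\Hom_{\prod_{v'\ne v}K}\Bigl(\bigotimes_{v'\ne v}X_{v'}^{\sigma_{v'}},\pi\Bigr). \]
This is a torsion free and separated $\cO[G]$-module. The map $f$ induces a $K$-map $f_v:X_v\to\Pi[1/p]$ with $\val f_v(X_v^{\sigma_v})=H(\sigma)$.

Evaluation on a basis embeds $\Pibar$ in a finite sum of copies of $\pi/\varpi$. Hence every weight that is modular for $\Pi$ is modular for $\pi$, and Proposition \ref{we} applies to $\Pi$. The operators $T$ and $U$ for $\Pi$ act by the scalars of Proposition \ref{eigen}.

The differences between the values of $H$, as $\sigma_v$ varies, are now given by Proposition \ref{localalg} in case (1). They vanish in case (2) by Lemma \ref{key}(2), since $W/W^0=\sigma_2$ is not modular. In case (3) they are given by Proposition \ref{localps}, with $A=\val(\alpha)$ and $B=\val(\beta)$.

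In all cases these differences are independent of the weights $\sigma_{v'}$. Changing one place at a time, we find that $H(\sigma)$ is a constant plus a sum of functions of the individual $\sigma_v$. Thus \eqref{sum} is, up to homothety, a tensor product of sums over the individual $\sigma_v$. These sums are the lattices $L_v$. In case (3) we have omitted the terms for $\tau^2$, $\tau^{bac}$ and $\tau^{cba}$, which lie in those for $\tau^{acb}$, $\tau^{abc}$ and $\tau^{cab}$.
\end{proof}

\subsection{Comparison with Le's formulas}\label{compare}

Cases (1) and (3) of Theorem \ref{precise} are the cases treated in \cite[Theorems 6.1.3 and 6.2.6]{Le}. We record where the printed coefficients differ from those proved above.

\begin{remark}
The power of $p$ printed in \cite[Theorem 6.1.3]{Le} is $p^{c+p-1}$. With the covariant $\Dcris$ it must be $p^{p-1-a}$. As a check, twisting $\rho_v$ by $\epsilon^{-1}$ raises $a$, $b$, $c$ and $\val\tr\varphi$ by one, and leaves our coefficient unchanged. The factor $p^{c+p-1}$ belongs to the other minuscule Hecke operator. Indeed, if $\rhobar_v|_{I_p}=[a,c,b]$, which is the case of \cite[Remark 6.1.4]{Le}, then Theorem \ref{precise} applied at $\tilde v^c$ gives
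\[ L_v=W^0+p^{c+p-1}\tr\bigl(\varphi\mid\Dcris(\rho_v^\vee\epsilon^{-2})\bigr)\,W. \]
\end{remark}

\begin{remark}
Our $\tau^{acb},\tau^{abc},\tau^{cab},\tau^{bca}$ are Le's $\tau^{s_2},\tau^e,\tau^{r_1},\tau^{r_2}$, embedded in $\tau^{s_2}$ by his intertwiners. Write $(\alpha_1,\alpha_2,\alpha_3)$ for $(\alpha_a,\alpha_b,\alpha_c)$. Our $\beta$, $\alpha$ and $\alpha\beta$ are then $\alpha_1\alpha_3/p$, $\alpha_1$ and $\alpha_1^2\alpha_3/p$, whereas \cite[Theorem 6.2.6]{Le} prints $\alpha_1\alpha_2/p$, $\alpha_2$ and $\alpha_1\alpha_2\alpha_3/p$. Le's own argument gives our values. They result from substituting \cite[Proposition 6.2.5]{Le} into \cite[Lemma 6.2.4]{Le}, with $\alpha_{s(i)}$ read as the eigenvalue that belongs to the $i$th factor of $\chi^s$.
\end{remark}

\end{document}
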